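\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\jac}{\mathbf{J}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\apmd}{\operatorname{ap\,md}}

\begin{document}

\title{Area minimizing discs in non-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Plateau's problem can fail in a Banach space, which answers a question of Guo and Wenger. Every separable Banach space containing $c_0$ has an equivalent strictly convex norm in which a rectifiable Jordan curve bounds an area minimizing disc only if it lies in a plane. A Banach space is reflexive if and only if Plateau's problem is solvable for each of its equivalent norms. We also prove the existence theorem of Guo and Wenger under a weaker hypothesis, which covers all spaces $C(K)$ and all ultra-limits, and we show that the Lipschitz constant $1$ in their hypothesis cannot be relaxed.
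\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Plateau's problem asks whether a given Jordan curve is spanned by a disc of least area. Douglas \cite{Dou31} and Rad\'o \cite{Rad30} solved it in Euclidean space, and Lytchak and Wenger \cite{LW17} solved it in proper metric spaces. Guo and Wenger \cite{GW20} replaced properness by the assumption that the space $X$ is a $1$-Lipschitz retract of one of its ultra-completions $X_\omega$. This holds for dual Banach spaces, for $L^1$ and for Hadamard spaces. They also solved the problem in $c_0$, where their assumption fails, and left open whether every rectifiable Jordan curve in every Banach space bounds an area minimizer. Later work has treated self-intersecting curves \cite{Cre22} and discs in ultra-limits \cite{Wen19}, \cite{SW25}, \cite{IW26}, but to our knowledge the question has remained open. In this article we answer it in the negative, determine the Banach spaces for which a counterexample can be produced by renorming, and weaken the assumption of \cite{GW20}.

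Let $D\subset\R^2$ be the open unit disc and $\Gamma$ a Jordan curve in a complete metric space $X$. We write $\Lambda(\Gamma,X)$ for the set of Sobolev maps $u\in W^{1,2}(D,X)$ whose trace is a weakly monotone parametrization of $\Gamma$, and $\Area(u)$ for the parametrized Hausdorff area; see Section~\ref{sec:prelims}. The curve \emph{bounds an area minimizer} if $\Area$ attains its infimum on $\Lambda(\Gamma,X)$. If $X$ is a Banach space and $\Gamma$ is rectifiable, then $\Lambda(\Gamma,X)$ contains the cone over $\Gamma$ and so is not empty.

Call a subset of a Banach space \emph{planar} if it lies in a two-dimensional affine subspace. It follows from a theorem of Burago and Ivanov \cite{BI12} that planar rectifiable Jordan curves always bound area minimizers. Our first result shows that no other curve needs to.

\begin{thm}\label{thm:planar}
Every separable Banach space $X$ which contains an isomorphic copy of $c_0$ has an equivalent strictly convex norm with the following property. A rectifiable Jordan curve in $X$ bounds an area minimizer if and only if it is planar.

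More precisely, if $\Gamma\subset X$ is any non-planar Jordan curve and $u\in\Lambda(\Gamma,X)$, then there is a Lipschitz map $F\colon X\to X$ which fixes $\Gamma$ pointwise and satisfies
$$\Area(F\circ u)<\Area(u).$$
For $X=c_0$ the norm can be chosen arbitrarily close to the supremum norm.
\end{thm}

Strictly convex Banach spaces are non-positively curved in the sense of Busemann. Hence the solution of Plateau's problem in Hadamard spaces does not extend to complete Busemann spaces. In \cite{GW20} the Dirichlet problem is also solved, under the same assumption as Plateau's problem. For the Korevaar--Schoen energy $E^2$ of \cite{KS93} our proof gives the following.

\begin{cor}\label{cor:Dirichlet}
Let $X$ carry the norm from Theorem~\ref{thm:planar}, let $\Gamma\subset X$ be a non-planar Jordan curve, and let $u\in\Lambda(\Gamma,X)$. Then $u$ does not minimize $E^2$ among maps with the same trace.
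\end{cor}

A different construction works in every non-reflexive space.

\begin{thm}\label{thm:reflexive}
A Banach space $(X,\|\cdot\|_X)$ is reflexive if and only if, for every equivalent norm, every rectifiable Jordan curve in $X$ bounds an area minimizer. If $X$ is not reflexive and $\varepsilon\in(0,1)$, then there is a norm with
$$(1-\varepsilon)\|\cdot\|_X\leq\|\cdot\|\leq(1+\varepsilon)\|\cdot\|_X$$
for which some quadrilateral and some real-analytic Jordan curve bound no area minimizer.
\end{thm}

Since triangles are planar, four is the least possible number of vertices. Characterizations of reflexivity of this type are known for centers of finite sets, by work of Konyagin \cite{Kon88} and Vesel\'y \cite{Ves93}. Our construction also shows that the constant $1$ in the assumption of \cite{GW20} is sharp in a strong sense.

\begin{thm}\label{thm:sharp}
There is a Banach space $X$, isomorphic to $\ell^1$, in which some quadrilateral bounds no area minimizer, although for every ultra-completion $X_\omega$ and every $\varepsilon>0$ there is a $(1+\varepsilon)$-Lipschitz retraction $X_\omega\to X$.
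\end{thm}

The assumption can nevertheless be weakened in another way.

\begin{defn}\label{def:along}
A metric space $X$ is $1$-complemented along a Jordan curve $\Gamma\subset X$ if it has an ultra-completion $X_\omega$ such that every separable set $S\subset X_\omega$ containing $\Gamma$ admits a $1$-Lipschitz map $S\to X$ which fixes $\Gamma$ pointwise.
\end{defn}

\begin{thm}\label{thm:existence}
Let $\Gamma$ be a Jordan curve in a complete metric space $X$ with $\Lambda(\Gamma,X)\neq\emptyset$. If $X$ is $1$-complemented along $\Gamma$, then $\Gamma$ bounds a $\sqrt2$-quasiconformal area minimizer.
\end{thm}

This contains \cite[Theorem 1.2]{GW20}. It also applies to $c_0$, to all spaces $C(K)$, and to all ultra-limits of pointed metric spaces, in particular to all asymptotic cones; see Proposition~\ref{prop:examples}. Minimal discs in ultra-limits were constructed under further assumptions in \cite{Wen19} and \cite{SW25}, and closely related results for Lipschitz curves are in \cite{IW26}. The proof of Theorem~\ref{thm:existence} is that of \cite{GW20} with one step changed.

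The norm in Theorem~\ref{thm:planar} is not new. Up to the choice of parameters, it is the norm on $c_0$ with which Read \cite{Rea18} constructed a space without proximinal subspaces of codimension two. Its strict convexity was shown in \cite{KLM18}, and it was carried over to spaces containing $c_0$ in \cite{KLMW20}. We also use Read's idea of perturbing a remote coordinate, which the supremum norm does not detect. We show in this way that on an area minimizer all functionals from a separating space are functions of least gradient. The new ingredient is Proposition~\ref{prop:flat}, by which this can only happen if the boundary curve is planar.

We do not know whether Theorem~\ref{thm:planar} extends to non-reflexive spaces which do not contain $c_0$, such as $\ell^1$. Our results on non-existence of area minimizers are proved for the Hausdorff area only.

\medskip

Section~\ref{sec:prelims} collects background on ultra-limits and Sobolev maps. Section~\ref{sec:flat} contains the planarity criterion, from which Theorem~\ref{thm:planar} and Corollary~\ref{cor:Dirichlet} are deduced in Section~\ref{sec:Read}. Theorems~\ref{thm:reflexive} and \ref{thm:sharp} are proved in Section~\ref{sec:reflexive}, and Theorem~\ref{thm:existence} in Section~\ref{sec:existence}.

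\section{Preliminaries}\label{sec:prelims}

\subsection{Basic notation}

All Banach spaces are real. We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, $S^1$ for the boundary of $D$, and $\hm^2$ for the two-dimensional Hausdorff measure, normalized to agree with Lebesgue measure on $\R^2$. A weakly monotone parametrization of a Jordan curve $\Gamma$ is a uniform limit of homeomorphisms $S^1\to\Gamma$.

\subsection{Ultra-limits of metric spaces}

Let $\omega$ be a non-principal ultrafilter on $\N$, viewed as a finitely additive measure with values in $\{0,1\}$. The ultra-limit of pointed metric spaces $(X_m,d_m,o_m)$ consists of the sequences $(x_m)$ with $x_m\in X_m$ and $\sup_m d_m(o_m,x_m)<\infty$. The distance is $\lim_\omega d_m(x_m,x_m')$, and sequences at distance zero are identified. Ultra-limits are complete. The ultra-limit of a constant sequence $(X,d,o)$ is the ultra-completion $X_\omega$, and we identify $X$ with the set of constant sequences. We say that $X$ is $1$-complemented in $X_\omega$ if there is a $1$-Lipschitz retraction $X_\omega\to X$. Compact spaces and dual Banach spaces have this property for every $\omega$, see \cite[Proposition 2.1]{GW20}.

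\subsection{Metric space valued Sobolev maps}

We refer to \cite{LW17} for the following facts. Let $X$ be a complete metric space. An essentially separably valued measurable map $u\colon D\to X$ lies in $W^{1,2}(D,X)$ if the functions $d(x,u(\cdot))$, $x\in X$, lie in $W^{1,2}(D)$ and their gradients have a common bound in $L^2(D)$. Such a map has a trace $\trace(u)$. At almost every $z\in D$ it has an approximate metric derivative, which is the seminorm $\apmd u_z$ on $\R^2$ with
$$\operatorname*{ap\,lim}_{z'\to z}\frac{d(u(z'),u(z))-\apmd u_z(z'-z)}{|z'-z|}=0.$$
We denote by $D_u$ the set of points at which $\apmd u_z$ is a norm. The Reshetnyak energy $E^2_+(u)$ is the integral over $D$ of $\max_{\theta\in S^1}\apmd u_z(\theta)^2$. The Korevaar--Schoen energy $E^2(u)$ is a fixed multiple of the integral of $\apmd u_z(\theta)^2$ over $D\times S^1$. The map is $Q$-quasiconformal if, for almost every $z$, the maximum of $\apmd u_z$ on $S^1$ is at most $Q$ times its minimum.

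The Jacobian of a norm $s$ on $\R^2$ is
\begin{equation}\label{eq:jac}
\jac(s)=\frac{\pi}{|\{s\leq1\}|}=2\pi\left(\int_{S^1}s(\theta)^{-2}\,d\theta\right)^{-1},
\end{equation}
and $\jac(s)=0$ if $s$ is a degenerate seminorm. If $s'\leq s$ then $\jac(s')\leq\jac(s)$. If in addition $s$ is a norm and $s'\neq s$, then the inequality is strict. The area of $u$ is the finite number
$$\Area(u)=\int_D\jac(\apmd u_z)\,dz.$$

If $f\colon X\to Y$ is $L$-Lipschitz, then $f\circ u$ is a Sobolev map with trace $f\circ\trace(u)$, and $\apmd(f\circ u)\leq L\apmd u$ almost everywhere. If $Y$ is a finite dimensional normed space, then $\apmd(f\circ u)_z=\|d(f\circ u)_z(\cdot)\|$. In particular, for real-valued Lipschitz functions $f$ and $g$ we have $d(f\circ u)\wedge d(g\circ u)=0$ almost everywhere outside $D_u$.

\begin{lem}\label{lem:Stokes}
Let $v=(v_1,v_2)\in W^{1,2}(D,\R^2)$ have continuous trace $\gamma=(\gamma_1,\gamma_2)$.
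\begin{enumerate}
\item If $\gamma_2$ has bounded variation, then $\int_D dv_1\wedge dv_2=\int_{S^1}\gamma_1\,d\gamma_2$.
\item If $|\gamma|>1/2$ and $\gamma$ has non-zero winding number about $0$, then the set $\{|v|<1/2,\ \det dv\neq0\}$ has positive measure.
\end{enumerate}
\end{lem}

\begin{proof}
For $f,g\in W^{1,2}(D)$ the integral $\int_D df\wedge dg$ depends only on the traces, because it vanishes if $f$ or $g$ lies in the closure of $C_c^\infty(D)$. In (1) we may therefore assume that $v$ is harmonic. Apply Stokes' theorem on the disc of radius $r<1$. As $r\to1$, the maps $v(r\,\cdot)$ converge uniformly to $\gamma$, and the variation of $v_2(r\,\cdot)$ is at most that of $\gamma_2$. This gives (1).

For (2), let $\chi$ be smooth, compactly supported in $\{|y|<1/2\}$, and of integral $1$. Put $H(y)=\int_{-\infty}^{y_1}\chi(\tau,y_2)\,d\tau$. Then $\int_D\chi(v)\det dv=\int_D d(H\circ v)\wedge dv_2$ depends only on $\gamma$. For the harmonic extension of $\gamma$ it equals the winding number, so it is not zero.
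\end{proof}

Burago and Ivanov \cite[Theorem 1 and Section 2]{BI12} proved that every two-dimensional subspace $V$ of a finite dimensional normed space has a calibrator. This is a constant $2$-form $\beta$ such that $|\beta(x,y)|$ is at most the $\hm^2$-measure of the parallelogram spanned by $x$ and $y$, with equality for $x,y\in V$.

\begin{lem}\label{lem:BI}
Let $\Gamma$ be a planar rectifiable Jordan curve in a Banach space $X$, and let $\Omega$ be the planar domain it encloses. Then the minimum of $\Area$ on $\Lambda(\Gamma,X)$ is attained and equals $\hm^2(\Omega)$.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ lies in a two-dimensional linear subspace $V$. A Riemann map $D\to\Omega$, for any Euclidean structure on $V$, belongs to $\Lambda(\Gamma,X)$ and has area $\hm^2(\Omega)$. Let $u\in\Lambda(\Gamma,X)$. If $X$ is finite dimensional and $\beta$ is a calibrator for $V$, then Lemma~\ref{lem:Stokes} and Green's theorem give
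$$\Area(u)\geq\left|\int_Du^*\beta\right|=\left|\int_\Omega\beta\right|=\hm^2(\Omega).$$
In general, for $\delta\in(0,1)$ the Hahn--Banach theorem provides a linear map $T\colon X\to\ell^\infty_k$ of norm at most $1$ with $\|Tv\|\geq(1-\delta)\|v\|$ on $V$. Hence $\Area(u)\geq\Area(T\circ u)\geq(1-\delta)^2\hm^2(\Omega)$.
\end{proof}

\section{A criterion for planarity}\label{sec:flat}

Let $X$ be a Banach space, $\Gamma\subset X$ a Jordan curve, and $u\in\Lambda(\Gamma,X)$. Write $s(z,\theta)=\apmd u_z(\theta)$. A \emph{weight for $u$} is a finite measure $m=\rho(z,\theta)\,dz\,d\theta$ on $D\times S^1$ whose density is even in $\theta$, positive on $D_u\times S^1$, and zero where $s=0$. For a Lipschitz function $h\colon X\to\R$ we put
$$\partial h(z,\theta)=\frac{d(h\circ u)_z(\theta)}{s(z,\theta)},$$
with $\partial h=0$ where $s=0$. This is linear in $h$, and $|\partial h|$ is bounded by the Lipschitz constant of $h$. The aim of this section is to prove the following.

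\begin{prop}\label{prop:flat}
Let $m$ be a weight for $u$, and let $\lambda_1,\lambda_2,\ldots\in X^*$ separate the points of $X$. Suppose that
\begin{equation}\label{eq:least}
\int|\partial a|\,dm\leq\int|\partial a-\partial\varphi|\,dm
\end{equation}
for every $a$ in the linear span of the $\lambda_k$ and every Lipschitz function $\varphi\colon X\to\R$ which vanishes on $\Gamma$. Then $\Gamma$ is planar.
\end{prop}

We first work with finitely many functionals. Fix $N\geq2$ and put
$$\Pi_N=(\lambda_1,\dots,\lambda_N),\quad w=\Pi_N\circ u,\quad K=\Pi_N(\Gamma),\quad \zeta=(\partial\lambda_1,\dots,\partial\lambda_N).$$
Let $\mu$ be the image of the measure $|\zeta|\,m$ under the map $(z,\theta)\mapsto(w(z),\zeta/|\zeta|)$. It is a finite measure on $\R^N\times S^{N-1}$ and is invariant under $(x,\xi)\mapsto(x,-\xi)$. Away from $K$ it is also invariant under motion along straight lines.

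\begin{lem}\label{lem:flow}
Let $\tau>0$ and $U_\tau=\{x:\dist(x,K)>\tau\}\times S^{N-1}$. Every Borel set $A\subset U_\tau$ satisfies
$$\mu(A)=\mu(\{(x+\tau\xi,\xi):(x,\xi)\in A\}).$$
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^N\setminus K)$, $a\in\R^N$ and $t\in\R$. Applying \eqref{eq:least} to $a\cdot\Pi_N$ and $t\varphi\circ\Pi_N$ gives
$$\int|a\cdot\xi|\,d\mu\leq\int|a\cdot\xi-t\,\xi\cdot\nabla\varphi(x)|\,d\mu.$$
By Fubini's theorem, $\mu(\{a\cdot\xi=0\})=0$ for almost every $a$. For such $a$ we may differentiate at $t=0$ and obtain
$$\int\sgn(a\cdot\xi)\;\xi\cdot\nabla\varphi(x)\,d\mu=0.$$
The next step is a proof of the classical injectivity of the hemispherical transform on odd measures. Averaging over $a$ with respect to the standard Gaussian measure centered at $b\in\R^N$ yields
$$\int\operatorname{erf}(b\cdot\xi/\sqrt2)\;\xi\cdot\nabla\varphi(x)\,d\mu=0.$$
The error function is entire, and all its odd Taylor coefficients are non-zero. Replacing $b$ by $tb$ and expanding in $t$, we get $\int(b\cdot\xi)^k\,\xi\cdot\nabla\varphi\,d\mu=0$ for odd $k$. For even $k$ the same holds by the symmetry of $\mu$. The functions $(b\cdot\xi)^k$ span the polynomials in $\xi$, so
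$$\int\Phi(\xi)\;\xi\cdot\nabla\varphi(x)\,d\mu=0$$
for all continuous $\Phi$. Using fine partitions of unity on $S^{N-1}$, we conclude that $\int\xi\cdot\nabla_x\Psi\,d\mu=0$ for all $\Psi\in C_c^\infty((\R^N\setminus K)\times S^{N-1})$.

Now let $\Psi\in C_c^\infty(U_\tau)$. For $0\leq t\leq\tau$ the last identity applies to the function $\Psi(x-t\xi,\xi)$. Hence $\int\Psi(x-t\xi,\xi)\,d\mu$ is constant in $t\in[0,\tau]$, and the lemma follows.
\end{proof}

If $dw_z$ has rank two, we denote by $P_z$ the plane $w(z)+dw_z(\R^2)$.

\begin{lem}\label{lem:component}
For almost every $z$ such that $w(z)\notin K$ and $dw_z$ has rank two, the point $w(z)$ lies in a bounded component of $P_z\setminus K$.
\end{lem}

\begin{proof}
There is a set $D'\subset D$ of full measure which is a countable union of compact sets on each of which $w$ is Lipschitz. By the area formula,
\begin{equation}\label{eq:areaformula}
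\hm^2(w(A))\leq\int_A|\partial_1w\wedge\partial_2w|\,dz
\end{equation}
for measurable $A\subset D'$; see \cite{EG92} for both facts. Thus the $\sigma$-compact set $R=w(D')$ has finite $\hm^2$-measure. The measure $\mu$ is concentrated on $R\times S^{N-1}$.

Let $Z$ be the set of $z\in D'$ such that $w(z)\notin K$ and $dw_z$ has rank two. For $z\in Z$ let $B_z$ be the open disc in $P_z$ with center $w(z)$ and radius $\dist(w(z),K)$. By Lemma~\ref{lem:flow}, the set $\{(x,\xi)\in U_\tau:x+\tau\xi\notin R\}$ is $\mu$-negligible for each $\tau>0$. Almost all of $Z$ lies in $D_u$, so $|\zeta|\rho>0$ almost everywhere on $Z\times S^1$. Fubini's theorem therefore shows that, for almost every $z\in Z$,
$$w(z)+\tau\frac{dw_z(\theta)}{|dw_z(\theta)|}\in R$$
for almost all $\theta\in S^1$ and $0<\tau<\dist(w(z),K)$. In other words, the set $Z'=\{z\in Z:\hm^2(B_z\setminus R)=0\}$ has full measure in $Z$.

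Distinct planes meet in an $\hm^2$-null set, and $\hm^2(R)<\infty$. Hence only countably many planes occur as $P_z$ with $z\in Z'$. Let $P$ be one of them. By \eqref{eq:areaformula}, almost every point of $R\setminus K$ lies in $w(Z')$, and almost every point of $P$ lies on none of the other planes. Consequently,
\begin{equation}\label{eq:typical}
\text{almost every $x\in(R\cap P)\setminus K$ equals $w(z)$ for some $z\in Z'$ with $P_z=P$.}
\end{equation}

Let $O$ be the set of points of $P\setminus K$ which have a neighborhood in $P$ that is contained in $R$ up to a null set. Then $O$ is open in $P$, has finite measure, and contains $B_z$ whenever $z\in Z'$ and $P_z=P$. Suppose that $x\in P\setminus K$ lies in the closure of $O$. Every neighborhood of $x$ in $P$ meets $R$ in a set of positive measure. By \eqref{eq:typical} there is $z\in Z'$ with $P_z=P$ and $|w(z)-x|<\dist(x,K)/2$, and so $x\in B_z\subset O$. Thus $O$ is a union of components of $P\setminus K$. These are bounded, because the unbounded component has infinite measure.
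\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Let $f_0\colon\Gamma\to S^1$ be a homeomorphism. By the Stone--Weierstrass theorem there are $N_0\geq2$ and $f\in C_c^\infty(\R^{N_0},\R^2)$ with $|f\circ\Pi_{N_0}-f_0|<1/2$ on $\Gamma$. Apply Lemma~\ref{lem:Stokes}(2) to $f\circ\Pi_{N_0}\circ u$. We obtain a set of points $z$ of positive measure for which $\Pi_{N_0}(u(z))\notin\Pi_{N_0}(\Gamma)$ and $d(\Pi_{N_0}\circ u)_z$ has rank two. Both properties persist for $N\geq N_0$. Fix such a point $z$ at which the conclusion of Lemma~\ref{lem:component} holds for all $N\geq N_0$.

For $N\geq N_0$ define an injective affine map $A_N\colon\R^2\to\R^N$ by
$$A_N(y)=\Pi_N(u(z))+d(\Pi_N\circ u)_z(y).$$
The compact sets $K_N=A_N^{-1}(\Pi_N(\Gamma))$ decrease, and $0$ lies in a bounded component of the complement of each of them. The same is then true for $K_\infty=\bigcap_NK_N$. Indeed, a path avoiding $K_\infty$ which joins $0$ to a point outside a disc containing $K_{N_0}$ would avoid some $K_N$. So $K_\infty$ separates the plane.

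Since $\Gamma$ is compact and the $\lambda_k$ separate points, for every $y\in K_\infty$ there is a unique $g(y)\in\Gamma$ with $\Pi_N(g(y))=A_N(y)$ for all $N$. The map $g\colon K_\infty\to\Gamma$ is injective. It is continuous because the $\lambda_k$ generate the topology of $\Gamma$. If it were not surjective, $K_\infty$ would be homeomorphic to a compact subset of $\R$. Such a set admits no essential map to $S^1$, so it does not separate the plane by Borsuk's separation theorem \cite[Chapter VI]{HW41}. Hence $g(K_\infty)=\Gamma$.

Finally, each $\lambda_k\circ g$ is the restriction of an affine function on $\R^2$. An affine relation between points of $K_\infty$ therefore holds between their images under $g$. So any four points of $\Gamma$ are affinely dependent, and $\Gamma$ is planar.
\end{proof}

\section{Spaces in which only planar curves bound area minimizers}\label{sec:Read}

In this section we prove Theorem~\ref{thm:planar} and Corollary~\ref{cor:Dirichlet}. By Sobczyk's theorem \cite{Sob41}, every copy of $c_0$ in a separable Banach space is complemented. We may therefore assume that $X=c_0\oplus Y$ with $Y$ separable, possibly trivial, and that $X$ carries the norm $\|(x,y)\|_0=\max\{\|x\|_\infty,\|y\|_Y\}$. Let $e_n$ be the unit vectors of $c_0$ and $e_n^*$ the coordinate functionals, extended by zero on $Y$.

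Let $(\lambda_k)$ enumerate the $e_n^*$ together with countably many functionals which vanish on $c_0$ and separate the points of $Y$. Let $\mathcal A$ be the set of finite rational linear combinations of the $\lambda_k$. Each element of $\mathcal A$ vanishes on all but finitely many $e_n$. So there is a sequence $(a_n)$ in $\mathcal A$ in which every element of $\mathcal A$ occurs infinitely often and
\begin{equation}\label{eq:support}
a_n(e_j)=0\quad\text{for all }j\geq n.
\end{equation}
Given $\varepsilon>0$, choose numbers $r_n>0$ which decrease so quickly that
\begin{equation}\label{eq:decay}
\sum_nr_n(1+\|a_n\|_0)\leq\varepsilon\quad\text{and}\quad\sum_{j>n}r_j\|a_j\|_0\leq\frac{r_n}{n}\quad\text{for all }n.
\end{equation}
Following \cite{Rea18}, we equip $X$ with the norm
$$\|x\|=\|x\|_0+\sum_nr_n\,|e_n^*(x)-a_n(x)|.$$
It satisfies $\|\cdot\|_0\leq\|\cdot\|\leq(1+\varepsilon)\|\cdot\|_0$.

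The norm is strictly convex. Indeed, if $x$ and $x'$ are linearly independent, there is $a\in\mathcal A$ with $a(x)>0>a(x')$. For large $n$ with $a_n=a$, the functional $e_n^*-a_n$ takes opposite signs at $x$ and $x'$. Hence $\|x+x'\|<\|x\|+\|x'\|$.

From now on, metric derivatives refer to $\|\cdot\|$. We keep the notation $s$ and $\partial h$ from Section~\ref{sec:flat}.

\begin{lem}\label{lem:deform}
Let $\Gamma\subset X$ be a non-planar Jordan curve, $u\in\Lambda(\Gamma,X)$, and $m$ a weight for $u$. Then there is $c>0$ such that, for infinitely many $n$, there are a Lipschitz map $F_n\colon X\to X$ fixing $\Gamma$ pointwise and a measurable function $g_n$ on $D\times S^1$ with $|g_n|\leq4$, $\int g_n\,dm\leq-c$, and
\begin{equation}\label{eq:deform}
\apmd(F_n\circ u)_z(\theta)\leq(1+r_ng_n(z,\theta))\,s(z,\theta)\quad\text{almost everywhere.}
\end{equation}
\end{lem}

\begin{proof}
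By Proposition~\ref{prop:flat} there are $a$ in the span of the $\lambda_k$ and a Lipschitz function $\varphi$ vanishing on $\Gamma$ such that
\begin{equation}\label{eq:gain}
\int\big(|\partial\varphi-\partial a|-|\partial a|\big)\,dm<0.
\end{equation}
After scaling both and perturbing $a$, we may assume that $\varphi$ is $\frac12$-Lipschitz for $\|\cdot\|_0$ and that $a\in\mathcal A$. We only consider the infinitely many $n$ with $a_n=a$.

Define
$$h_n^+(x)=\min_{p\in\Gamma}\big(e_n^*(p)+\|x-p\|_0\big),\qquad h_n^-(x)=\max_{p\in\Gamma}\big(e_n^*(p)-\|x-p\|_0\big),$$
and $h_n=\max\{h_n^-,\min\{\varphi,h_n^+\}\}$. The function $h_n$ is $1$-Lipschitz for $\|\cdot\|_0$ and agrees with $e_n^*$ on $\Gamma$. Let $\delta(x)$ be the $\|\cdot\|_0$-distance from $x$ to $\Gamma$, and let $\varepsilon_n=\max_\Gamma|e_n^*|$. Since $\Gamma$ is compact, $\varepsilon_n\to0$. We have $|\varphi|\leq\delta/2$, $h_n^+\geq\delta-\varepsilon_n$ and $h_n^-\leq\varepsilon_n-\delta$. Therefore
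\begin{equation}\label{eq:hn}
h_n=\varphi\quad\text{on }\{\delta\geq2\varepsilon_n\}.
\end{equation}

Let $F_n$ replace the $n$-th coordinate by $h_n$, that is,
$$F_n(x)=x+(h_n(x)-e_n^*(x))\,e_n.$$
Then $F_n$ fixes $\Gamma$ and is $1$-Lipschitz for $\|\cdot\|_0$. For $x,x'\in X$ put $\Delta=x-x'$ and $\Delta h=h_n(x)-h_n(x')$. We compare the series defining $\|F_n(x)-F_n(x')\|$ and $\|\Delta\|$. By \eqref{eq:support}, the terms with index $j<n$ agree, and the $n$-th term of the first series is $r_n|\Delta h-a(\Delta)|$. The terms with index $j>n$ differ by at most $r_j\|a_j\|_0\,|\Delta h-e_n^*(\Delta)|\leq2r_j\|a_j\|_0\|\Delta\|$. By \eqref{eq:decay},
$$\|F_n(x)-F_n(x')\|\leq\|\Delta\|+r_n\Big(|\Delta h-a(\Delta)|-|e_n^*(\Delta)-a(\Delta)|+\tfrac2n\|\Delta\|\Big).$$
Insert $x=u(z')$ and $x'=u(z)$, and let $z'\to z$ at a point where all maps involved are approximately differentiable. This gives \eqref{eq:deform} with
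$$g_n=|\partial h_n-\partial a|-|\partial e_n^*-\partial a|+\tfrac2n.$$
Since $|\partial h_n|\leq1$ and $|\partial e_n^*|\leq1$, we have $|g_n|\leq4$.

It remains to estimate $\int g_n\,dm$. Let $G=\{(z,\theta):u(z)\notin\Gamma\}$. Two Sobolev functions have the same gradient almost everywhere on the set where they agree. Hence $\partial h_n=\partial e_n^*$ and $\partial\varphi=0$ almost everywhere outside $G$. Moreover, by \eqref{eq:hn} and dominated convergence,
\begin{equation}\label{eq:first}
\int_G|\partial h_n-\partial a|\,dm\to\int_G|\partial\varphi-\partial a|\,dm.
\end{equation}

The functions $e_n^*\circ u$ are bounded in $W^{1,2}(D)$ and tend to zero in $L^2(D)$ by dominated convergence. So their gradients tend to zero weakly in $L^2$. This implies that $\int f\,\partial e_n^*\,dm\to0$ for every bounded measurable $f$ which vanishes outside one of the sets $\{\rho\leq ks\}$, $k\in\N$. These sets exhaust $m$-almost all of $D\times S^1$, and $|\partial e_n^*|\leq1$, so the same holds for every bounded measurable $f$. Take $f=\sgn(\partial a)$ on $G$ and $f=0$ elsewhere. Since $|\partial e_n^*-\partial a|\geq|\partial a|-f\,\partial e_n^*$ on $G$, we obtain
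\begin{equation}\label{eq:second}
\liminf_n\int_G|\partial e_n^*-\partial a|\,dm\geq\int_G|\partial a|\,dm.
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, $\limsup_n\int g_n\,dm$ is at most the negative number in \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Planar rectifiable curves bound area minimizers by Lemma~\ref{lem:BI}. Let $\Gamma$ be non-planar and $u\in\Lambda(\Gamma,X)$. For $z\in D_u$ write $s_z=\apmd u_z$, and let $\nu_z$ be the probability measure on $S^1$ with density proportional to $s_z^{-2}$. The measure $dm=\jac(s_z)\,d\nu_z(\theta)\,dz$ on $D_u\times S^1$ is a weight for $u$ of total mass $\Area(u)$.

For every norm $s'$ on $\R^2$, formula \eqref{eq:jac} and Jensen's inequality give
$$\jac(s')=\jac(s_z)\left(\int(s'/s_z)^{-2}\,d\nu_z\right)^{-1}\leq\jac(s_z)\left(\int s'/s_z\,d\nu_z\right)^2.$$
The resulting inequality is trivial for degenerate $s'$. We apply it to $s'=\apmd(F_n\circ u)_z$, with $F_n$ from Lemma~\ref{lem:deform}. Since $F_n$ is Lipschitz, this seminorm is degenerate for almost all $z\notin D_u$. Hence
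\begin{align*}
\Area(F_n\circ u)&\leq\int_{D_u}\jac(s_z)\left(1+r_n\int g_n\,d\nu_z\right)^2dz\\
&\leq\Area(u)-2c\,r_n+16\,r_n^2\Area(u).
\end{align*}
For large $n$ this is less than $\Area(u)$. As $F_n$ fixes $\Gamma$, the map $F_n\circ u$ has the same trace as $u$, so $u$ is not an area minimizer. If $X=c_0$ we take $Y=\{0\}$, and the last assertion follows because $\varepsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Dirichlet}]
Apply Lemma~\ref{lem:deform} to the weight $dm=s^2\,dz\,d\theta$, whose total mass $|m|$ is a fixed multiple of $E^2(u)$. The same multiple of $E^2(F_n\circ u)$ is at most
$$\int(1+r_ng_n)^2\,dm\leq|m|-2c\,r_n+16\,r_n^2|m|,$$
which is less than $|m|$ for large $n$.
\end{proof}

\section{Plateau's problem and reflexivity}\label{sec:reflexive}

Theorems~\ref{thm:reflexive} and \ref{thm:sharp} follow from one construction. Let $(X,\|\cdot\|_0)$ be a Banach space, and suppose that we are given the following data.
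\begin{itemize}
\item[(a)] Vectors $v_1,v_2,v_3$ and functionals $\ell_1,\ell_2,\ell_3\in X^*$ with $\ell_i(v_j)=\delta_{ij}$. Let $V$ be the span of $v_1,v_2$, and $E$ the span of $v_1,v_2,v_3$.
\item[(b)] A continuous seminorm $q$ whose kernel has finite codimension and contains $v_3$, such that $q(v)>\|v\|_0$ for all non-zero $v\in V$.
\item[(c)] A continuous seminorm $p$ with kernel $E$, a functional $\psi\in X^*$ vanishing on $E$, and a bounded sequence $(y_n)$ on which $q,\ell_1,\ell_2,\ell_3$ vanish, such that $\psi(y_n)=1$ and $p(y_n)\to0$.
\end{itemize}
Define the seminorm
$$M=\max\big\{|\ell_1|+|\ell_2|,\ |\ell_1|+|\ell_3+\psi|,\ |\ell_2|+|\ell_3-\psi|\big\}$$
and, for $\kappa>0$, the equivalent norm
\begin{equation}\label{eq:norm}
\|x\|=\max\{\|x\|_0,q(x)\}+\kappa M(x)+\kappa p(x).
\end{equation}
For $\alpha\in\{1,2\}$ and $\eta>0$ let $\Omega=\{t\in\R^2:|t_1|^\alpha+|t_2|^\alpha<1\}$ and
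$$\Gamma_{\alpha,\eta}=\big\{t_1v_1+t_2v_2+\eta(|t_1|^\alpha-|t_2|^\alpha)\,v_3:t\in\partial\Omega\big\}.$$
This is a quadrilateral if $\alpha=1$ and a real-analytic Jordan curve if $\alpha=2$.

\begin{prop}\label{prop:construction}
For all sufficiently small $\eta>0$, the curve $\Gamma=\Gamma_{\alpha,\eta}$ bounds no area minimizer in $(X,\|\cdot\|)$.
\end{prop}

Put $\bar q=q+\kappa|\ell_1|+\kappa|\ell_2|$. Let $\sigma(t)=\bar q(t_1v_1+t_2v_2)$, which is a norm on $\R^2$, and let $A=\jac(\sigma)\,|\Omega|$.

\begin{lem}\label{lem:upper}
If $\eta$ is sufficiently small, the infimum of $\Area$ on $\Lambda(\Gamma,X)$ is at most $A$.
\end{lem}

\begin{proof}
Define $U_n\colon\overline\Omega\to X$ by
$$U_n(t)=t_1v_1+t_2v_2+\eta(|t_1|^\alpha-|t_2|^\alpha)\,v_3+\eta(1-|t_1|^\alpha-|t_2|^\alpha)\,y_n.$$
It maps $\partial\Omega$ homeomorphically onto $\Gamma$. For $t,t'\in\overline\Omega$ put $\delta=t-t'$ and $v=\delta_1v_1+\delta_2v_2$. Then $\Delta=U_n(t)-U_n(t')$ has the form $v+bv_3+b'y_n$ with
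$$|b+b'|\leq4\eta|\delta_2|,\qquad|b-b'|\leq4\eta|\delta_1|.$$
If $\eta\leq1/4$, it follows that $M(\Delta)=|\delta_1|+|\delta_2|$ and $p(\Delta)\leq p(y_n)(|\delta_1|+|\delta_2|)$. Moreover $q(\Delta)=q(v)$. By (b) and the boundedness of $(y_n)$, we have $\|\Delta\|_0\leq q(v)$ once $\eta$ is below a threshold which does not depend on $n$, $t$, $t'$. Therefore
$$\|\Delta\|\leq(1+p(y_n))\,\sigma(\delta).$$
Composing $U_n$ with a biLipschitz homeomorphism $\overline D\to\overline\Omega$ gives an element of $\Lambda(\Gamma,X)$ of area at most $(1+p(y_n))^2A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Suppose that $u\in\Lambda(\Gamma,X)$ is an area minimizer, so that $\Area(u)\leq A$ by Lemma~\ref{lem:upper}. If $\nu$ is a continuous seminorm whose kernel has finite codimension, we write $\nu(du_z(\theta))$ for the value of $\nu$ on the derivative of the projection of $u$ to $X/\ker\nu$. If $\nu\leq\|\cdot\|$, this is at most $\apmd u_z(\theta)$.

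Let $T$ be the projection onto the finite dimensional space $X/\ker\bar q$, normed by $\bar q$. It is $1$-Lipschitz and $Tv_3=0$. So $T$ maps $\Gamma$ homeomorphically onto the boundary of a planar domain of measure $A$. By Lemma~\ref{lem:BI},
$$A\leq\Area(T\circ u)\leq\Area(u)\leq A.$$
By the strict monotonicity of $\jac$, it follows that $\apmd u_z=\bar q(du_z(\cdot))$ for almost every $z\in D_u$.

Let $\lambda$ be a linear functional with $|\lambda|\leq p$. The seminorm $q+\kappa M+\kappa|\lambda|$ is at most $\|\cdot\|$. Hence, for almost every $z\in D_u$ and all $\theta$,
$$(M+|\lambda|)(du_z(\theta))\leq(|\ell_1|+|\ell_2|)(du_z(\theta)).$$
Since $M\geq|\ell_1|+|\ell_2|$, we conclude that, almost everywhere on $D_u$,
\begin{equation}\label{eq:equality}
d(\lambda\circ u)=0\qquad\text{and}\qquad M(du(\cdot))=(|\ell_1|+|\ell_2|)(du(\cdot)).
\end{equation}

We claim that $d(\psi\circ u)=0$ almost everywhere on $D_u$ as well. Fix $i\in\{1,2\}$. For every $f\in L^2(D)$ there is a vector $I(f)\in X$ with
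$$\lambda(I(f))=\int_Df\,\partial_i(\lambda\circ u)\,dz\quad\text{for all }\lambda\in X^*.$$
Indeed, for $f\in C_c^\infty(D)$ the Bochner integral $I(f)=-\int_D(\partial_if)\,u\,dz$ has this property. It satisfies $\|I(f)\|\leq\|f\|_{L^2}E^2_+(u)^{1/2}$, so $I$ extends to $L^2(D)$ by continuity. Let $f=\partial_i(\psi\circ u)$ on $D_u$ and $f=0$ elsewhere. By \eqref{eq:equality}, $\lambda(I(f))=0$ whenever $|\lambda|\leq p$. The Hahn--Banach theorem gives $p(I(f))=0$, that is, $I(f)\in E$. Therefore $\int_Df^2\,dz=\psi(I(f))=0$, which proves the claim.

Put $u_j=\ell_j\circ u$. The claim and the second identity in \eqref{eq:equality} show that, almost everywhere on $D_u$ and for all $\theta$,
$$|du_3(\theta)|\leq|du_2(\theta)|\qquad\text{and}\qquad|du_3(\theta)|\leq|du_1(\theta)|.$$
Thus $du_3\wedge du_1=du_3\wedge du_2=0$ almost everywhere on $D_u$. The same holds almost everywhere outside $D_u$. Choose $g\in C_c^\infty(\R^2)$ with $g(t)=t_1t_2$ on $\overline\Omega$. The chain rule and Lemma~\ref{lem:Stokes}(1) give
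$$0=\int_Ddu_3\wedge d\big(g(u_1,u_2)\big)=\pm\,\eta\int_{\partial\Omega}(|t_1|^\alpha-|t_2|^\alpha)\,d(t_1t_2).$$
If $\alpha=1$, the last integral equals $4\int_0^1(1-2\tau)^2\,d\tau=4/3$. If $\alpha=2$, it equals $\int_0^{2\pi}\cos^2(2\tau)\,d\tau=\pi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflexive}]
A reflexive space is a dual space for each equivalent norm. In a dual Banach space every rectifiable Jordan curve bounds an area minimizer, by \cite[Corollary 1.3]{GW20}.

Let $X$ be non-reflexive and put $\|\cdot\|_0=(1-\varepsilon)\|\cdot\|_X$. Choose linearly independent vectors $v_1,v_2$ and biorthogonal functionals $\ell_1,\ell_2$. The unit circle of $V$ is compact. So there are finitely many functionals $f_j$ with $|f_j|\leq\|\cdot\|_X$ such that $q=\max_j|f_j|$ exceeds $\|\cdot\|_0$ on $V\setminus\{0\}$. Choose $v_3\neq0$ on which $q,\ell_1,\ell_2$ vanish, and $\ell_3$ with $\ell_3(v_j)=\delta_{3j}$. This gives (a) and (b).

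The common kernel of $q,\ell_1,\ell_2,\ell_3$ has finite codimension and so is not reflexive. By the Eberlein--\v Smulian theorem it contains a separable closed subspace $Y$ which is not reflexive. Let $\Phi\in Y^{**}\setminus Y$. The hyperplane $\ker\Phi\subset Y^*$ separates the points of $Y$, since otherwise $\Phi$ would be a multiple of an element of $Y$. As $Y\setminus\{0\}$ is Lindel\"of, countably many $\varphi_k\in\ker\Phi$ already separate the points of $Y$. Choose $\psi\in Y^*$ with $\Phi(\psi)=1$. By Goldstine's theorem and a rescaling, there is a bounded sequence $(y_n)$ in $Y$ with $\psi(y_n)=1$ and $\varphi_k(y_n)\to0$ for each $k$.

Since $E\cap Y=\{0\}$, we can extend $\psi$ and the $\varphi_k$ to continuous functionals on $X$ which vanish on $E$. Rescale the $\varphi_k$ to have norm at most $1$, and put
$$p(x)=\dist(x,E+Y)+\sum_k2^{-k}|\varphi_k(x)|.$$
The kernel of $p$ is $E$, and $p(y_n)\to0$. This gives (c).

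If $\kappa$ is so small that $\kappa(M+p)\leq\varepsilon\|\cdot\|_X$, then the norm \eqref{eq:norm} satisfies the required bounds. Proposition~\ref{prop:construction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $X=\ell^1$ with unit vectors $e_k$. Take $v_i=e_i$, $\ell_i(x)=x_i$, $y_n=e_{n+3}$, $\kappa=1$, and
$$\|x\|_0=\tfrac12\|x\|_1,\quad q(x)=|x_1|+|x_2|,\quad\psi(x)=\sum_{k\geq4}x_k,\quad p(x)=\sum_{k\geq4}2^{-k}|x_k|.$$
Conditions (a)--(c) hold. So some quadrilateral bounds no area minimizer for the norm \eqref{eq:norm}.

For $n\geq4$ let $\|\cdot\|_{(n)}$ be the norm obtained by omitting the term $2^{-n}|x_n|$ from $p$. Then
$$\|\cdot\|_{(n)}\leq\|\cdot\|\leq(1+2^{1-n})\|\cdot\|_{(n)}.$$
Topologize $\N$ as the one-point compactification of the discrete set $\N\setminus\{n\}$, with $n$ as the point at infinity. Then $\ell^1$ is the dual of the space of continuous functions on $\N$. In the corresponding weak$^*$ topology, $\psi$ and the coordinates $x_k$ with $k\neq n$ are continuous, and $\|\cdot\|_1$ is lower semi-continuous. Hence $\|\cdot\|_{(n)}$ is weak$^*$ lower semi-continuous and so is a dual norm. Consequently, for every $\omega$ there is a retraction $X_\omega\to X$ which is $1$-Lipschitz for $\|\cdot\|_{(n)}$. It is $(1+2^{1-n})$-Lipschitz for $\|\cdot\|$.
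\end{proof}

\section{Existence of area minimizers}\label{sec:existence}

Let $X$ and $\Gamma$ be as in Theorem~\ref{thm:existence}, and let $X_\omega$ be as in Definition~\ref{def:along}. We follow \cite[Section 5]{GW20}. The only change is at the end of the proof of the next lemma.

\begin{lem}\label{lem:compactness}
Let $(u_m)\subset\Lambda(\Gamma,X)$ have uniformly bounded energy. Then there is $u\in\Lambda(\Gamma,X)$ with
$$E^2_+(u)\leq\limsup_mE^2_+(u_m)\quad\text{and}\quad\Area(u)\leq\limsup_m\Area(u_m).$$
\end{lem}

\begin{proof}
After composing with conformal diffeomorphisms of $D$, we may assume that the traces map three fixed points of $S^1$ to three fixed distinct points of $\Gamma$. By \cite[Proposition 7.4 and Lemma 4.11]{LW17}, the traces are then equi-continuous, and the functions $d(x_0,u_m(\cdot))$ are bounded in $L^2(D)$ for $x_0\in\Gamma$. Passing to a subsequence, we may assume that the traces converge uniformly to a weakly monotone parametrization $\gamma$ of $\Gamma$.

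Under these conditions, \cite[Theorem 1.6]{GW20} provides $w\in W^{1,2}(D,X_\omega)$ with trace $\gamma$ whose energy and area are at most the lower limits of those of a further subsequence. After a change on a null set, $w$ takes values in a closed separable set $S\subset X_\omega$ containing $\Gamma$. If $P\colon S\to X$ is $1$-Lipschitz and fixes $\Gamma$, then $u=P\circ w$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $v\in\Lambda(\Gamma,X)$. By Lemma~\ref{lem:compactness}, the energy $E^2_+$ attains its minimum on the set of $v'\in\Lambda(\Gamma,X)$ with $\Area(v')\leq\Area(v)$. Let $\tilde v$ be a minimizer. The set is invariant under precomposition with biLipschitz homeomorphisms of $\overline D$. A map whose energy cannot be decreased by such precompositions is $\sqrt2$-quasiconformal \cite[Theorem 6.1]{LW17}. So $\tilde v$ is $\sqrt2$-quasiconformal, and hence $E^2_+(\tilde v)\leq2\Area(\tilde v)$ by \cite[Lemma 7.2]{LW17}.

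If $(v_m)$ is an area minimizing sequence, then $(\tilde v_m)$ is an area minimizing sequence of bounded energy. Lemma~\ref{lem:compactness} yields an area minimizer $u$, and $\tilde u$ is a $\sqrt2$-quasiconformal one.
\end{proof}

It remains to verify the examples listed in the introduction. Case (2) below extends the argument given for $c_0$ in \cite[Proposition 5.2]{GW20}, and case (3) is a form of the countable saturation of ultraproducts.

\begin{prop}\label{prop:examples}
A metric space $X$ is $1$-complemented along a Jordan curve $\Gamma\subset X$ in each of the following cases.
\begin{enumerate}
\item $\Gamma$ lies in a $1$-Lipschitz retract $C$ of $X$ which is $1$-complemented in some ultra-completion of $C$.
\item $X=C_0(L)$ with the supremum norm, where $L$ is a locally compact Hausdorff space.
\item $X$ is an ultra-limit of a sequence of pointed metric spaces.
\end{enumerate}
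\end{prop}

\begin{proof}
In case (1), the retraction $X\to C$ induces a $1$-Lipschitz map $X_\omega\to C_\omega$. Compose it with the retraction $C_\omega\to C$.

In case (2), put $b(t)=\max_{g\in\Gamma}|g(t)|$ and $\varrho(t,t')=\max_{g\in\Gamma}|g(t)-g(t')|$. Since $\Gamma$ is compact, $b\in C_0(L)$ and $\varrho$ is a continuous pseudometric. The function $b$ is $1$-Lipschitz for $\varrho$. Let $C$ be the set of functions $f$ which are $1$-Lipschitz for $\varrho$ and satisfy $|f|\leq b$. It contains $\Gamma$ and is compact by the Arzel\`a--Ascoli theorem. The map
$$f\mapsto\max\Big\{-b,\ \min\big\{b,\ \inf_{t\in L}\big(f(t)+\varrho(\cdot,t)\big)\big\}\Big\}$$
is a $1$-Lipschitz retraction of $X$ onto $C$, so (1) applies.

In case (3), let $X$ be the ultra-limit of $(X_m,d_m,o_m)$ with respect to $\omega'$. Let $X_\omega$ be any ultra-completion, and let $S\subset X_\omega$ be separable with $\Gamma\subset S$. Choose a dense sequence $(x_j)$ in $S$ such that $x_1\in\Gamma$ and the terms lying in $\Gamma$ are dense in $\Gamma$. By the definition of $X_\omega$, for each $k$ there are $x_1^k,\dots,x_k^k\in X$ with $|d(x_i^k,x_j^k)-d(x_i,x_j)|<1/k$ and with $x_j^k=x_j$ whenever $x_j\in\Gamma$. Represent $x_j^k$ by a sequence $(x^k_{j,m})_m$, using the same sequence for all $k$ if $x_j\in\Gamma$. The set
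$$A_k=\big\{m\geq k:|d_m(x^k_{i,m},x^k_{j,m})-d(x_i,x_j)|<1/k\text{ for all }i,j\leq k\big\}$$
satisfies $\omega'(A_k)=1$, and $A_1=\N$. Let $k(m)$ be the largest $k$ with $m\in A_k$. Then $k(m)\to\infty$ along $\omega'$.

Let $P(x_j)$ be the class of the sequence whose $m$-th term is $x^{k(m)}_{j,m}$ if $k(m)\geq j$, and $x^1_{1,m}$ otherwise. This sequence stays within distance $d(x_1,x_j)+1$ of $(x^1_{1,m})_m$, so $P(x_j)$ is a point of $X$. The map $P$ preserves distances and fixes the $x_j$ in $\Gamma$. Since $X$ is complete, $P$ extends to an isometric embedding $S\to X$ which fixes $\Gamma$.
\end{proof}

\end{document}
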